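\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\title{Limit spectra of locally perturbed block Toeplitz matrices\\ via exterior powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\Ff}{{\cal F}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Rr}{{\cal R}}
\newcommand{\Ss}{{\cal S}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\Tbd}{\Tt^E_{\mbox{\rm\tiny bd}}}
\newcommand{\TT}{{\bf T}}
\newcommand{\MM}{{\bf M}}
\newcommand{\PP}{{\bf P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\spec}{{\rm spec}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\diag}{{\rm diag}}

\begin{document}

\maketitle

\begin{abstract}
Koekenbier and Schulz-Baldes determined the limit spectrum of block tridiagonal Toeplitz matrices with perturbed corners, in terms of the rank of one corner entry. This note gives a short, self-contained proof of their theorem. On a truncated exterior algebra the eigenvalue condition becomes the vanishing of a single trace, and the continuous part of the limit spectrum becomes the set where one matrix has more than one eigenvalue of largest modulus. The theorems of Hurwitz and Montel and the maximum principle then give the result. Neither a Widom formula nor a construction of eigenfunctions is needed, and several of the original hypotheses can be dropped.
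\end{abstract}


\section{Overview}
\label{sec-Intro}

This note is about the spectra, as $N\to\infty$, of the matrices
$$
H_N
\;=\;
\begin{pmatrix}
C & T & & A \\
R & V & \ddots & \\
 & \ddots & \ddots & T \\
B & & R & V
\end{pmatrix}
\;,
$$
made up of $N\times N$ blocks, $N\geq 3$, each of which lies in $\CM^{L\times L}$. The blocks $R$, $T$ and $B$ are supposed to be invertible, and $r=\rk(A)$. Limits of sets are taken in the Painlev\'e--Kuratowski sense. Thus $\lim_N\Ss_N=\Ss$ means that each neighborhood of a point of $\Ss$ meets $\Ss_N$ for all large $N$, while each point outside $\Ss$ has a neighborhood that misses $\Ss_N$ for all large $N$.

\vspace{.2cm}

For Toeplitz matrices without corner entries, the limit spectrum was found by Schmidt and Spitzer \cite{SS} in the scalar case and by Widom \cite{Wid} in the block case, see also \cite{Del}. Koekenbier and Schulz-Baldes developed a transfer matrix approach to Widom's result \cite{KS1}. They extended it to the matrices $H_N$ in \cite{KS2}, and recently to singular off-diagonal blocks in \cite{KS3}. All three papers rely on a Widom-type expansion of the characteristic polynomial. The aim here is to prove the main theorem of \cite{KS2} without one.

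\vspace{.2cm}

The statement involves the bulk and boundary transfer matrices at energy $E\in\CM$,
$$
\Tt^E
\;=\;
\begin{pmatrix}
(E\,\one-V)T^{-1} & - R \\ T^{-1} & 0
\end{pmatrix}
\;,
\qquad
\Tbd
\;=\;
\begin{pmatrix}
(E\,\one-C)B^{-1} & - A \\ B^{-1} & 0
\end{pmatrix}
\;.
$$
The first one is invertible. List its eigenvalues $z_j=z_j(E)$ with algebraic multiplicity so that $|z_1|\leq\dots\leq|z_{2L}|$, and set
\begin{align*}
\Sigma_r
&\;=\;
\big\{E\in\CM\,:\,|z_j(E)|=1\mbox{ for some }j\geq L-r+1\big\}\;,
\\
\Lambda_r
&\;=\;
\big\{E\in\CM\,:\,|z_{L-r}(E)|=|z_{L-r+1}(E)|\geq 1\big\}\;,
\\
I^E_{>,r}
&\;=\;
\big\{j\geq L-r+1\,:\,|z_j(E)|>1\big\}\;,
\end{align*}
where $\Lambda_L=\emptyset$. For $E\notin\Sigma_r\cup\Lambda_r$, the eigenvalues with index in $I^E_{>,r}$ are strictly larger in modulus than all others (Lemma~\ref{lem-Dominant} below). Hence they have a well-defined Riesz projection $\Rr^E$, and the set of outliers is
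$$
\Gamma_r
\;=\;
\big\{E\notin\Sigma_r\cup\Lambda_r\,:\,q(E)=0\big\}
\;,
\qquad
q(E)\;=\;{\det}_{2L}\big(\Rr^E\,\Tbd-(\one-\Rr^E)\big)
\;.
$$

\begin{theorem}
\label{theo-Main}
Suppose that the following hold:
\begin{itemize}
\item[{\rm (i)}] Apart from finitely many $E\in\Sigma_r$, exactly one index $j$ satisfies $|z_j(E)|=1$.
\item[{\rm (ii)}] Apart from finitely many $E\in\Lambda_r$, only the indices $j=L-r$ and $j=L-r+1$ satisfy $|z_j(E)|=|z_{L-r}(E)|$.
\item[{\rm (iii)}] $\Gamma_r$ has no interior point.
\end{itemize}
Then
\begin{equation}
\label{eq-Main}
\lim_{N\to\infty}\spec(H_N)
\;=\;
\Lambda_r\cup\Sigma_r\cup\Gamma_r
\;.
\end{equation}
More generally, \eqref{eq-Main} holds whenever its right-hand side has no interior point.
\end{theorem}

The following remarks compare the statement and its proof with earlier work.

\begin{remark}
{\rm
Theorem~\ref{theo-Main} contains \cite[Theorem~2]{KS2}. Conditions (i) and (ii) are the first halves of the hypotheses with the same labels there. Their second halves, on the zeros of four further functions $q_I$, are not needed. Neither is the standing assumption that the set $\Ff$ of energies at which $\Tt^E$ has a multiple eigenvalue is finite. The function $q$ is called $q_{I^E_{>,r}}$ in \cite{KS2} and is assumed there to have a discrete zero set, which implies (iii). As in the proof in \cite{KS2}, outliers may lie in $\Ff$.
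}
\hfill $\diamond$
\end{remark}

\begin{remark}
{\rm
The proof in \cite{KS2} first computes the characteristic polynomial, using a degree count and the density of diagonalizable Toeplitz matrices. It expands the result over all subsets of eigenvalues of $\Tt^E$. It then appeals to \cite{KS1} for a construction of eigenfunctions near the regular points of $\Sigma_r$ and $\Lambda_r$, for the absence of isolated points in these sets, and for the outliers in $\Ff$.

None of these steps occurs below. The spectrum of $H_N$ is the zero set of $\Tr\big((\TT^E)^{N-1}\MM^E\big)$, where $\TT^E$ is the action of $\Tt^E$ on the exterior powers of degree at most $L+r$. The eigenvalues of $\TT^E$ fail to have a unique member of largest modulus precisely on $\Sigma_r\cup\Lambda_r$. A single application of the maximum principle then covers all points of both sets, including junctions and branch points. The price is that one obtains no information on eigenfunctions or rates of convergence. The genericity result \cite[Theorem~3]{KS2} is not addressed.
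}
\hfill $\diamond$
\end{remark}

\begin{remark}
{\rm
Proposition~\ref{prop-Zeros} below is a matrix version of the Beraha--Kahane--Weiss theorem \cite{BKW} on the zeros of sums $\sum_k\alpha_k\beta_k^n$, and the use of normal families in its proof is taken from Sokal \cite{Sok}. Sokal's theorem requires holomorphic $\alpha_k$ and $\beta_k$, so applying it to $H_N$ would still call for the Widom expansion and a separate discussion of branch points. The matrix version avoids both, by using only the product of the largest eigenvalues. That step is akin to Vesentini's maximum principle for the peripheral spectrum \cite{Ves}. For open boundary conditions, smallness of the limit set is already the hypothesis in Widom's potential-theoretic proof \cite{Wid,Del}, and a counterpart of Proposition~\ref{prop-Interior} appears in \cite{KS1}. Exterior powers of transfer matrices are a standard tool for Lyapunov exponents \cite{BL}. None of these results is used in the proof.
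}
\hfill $\diamond$
\end{remark}


\section{Zeros of traces of matrix powers}
\label{sec-Traces}

In this section, $E\mapsto\TT^E$ and $E\mapsto\MM^E$ are arbitrary entire functions with values in $\CM^{d\times d}$, $d\geq 2$, and each $\TT^E$ is invertible. The object of study is
$$
f_n(E)\;=\;\Tr\big((\TT^E)^n\,\MM^E\big)\;.
$$
List the eigenvalues of $\TT^E$ with algebraic multiplicity so that $|\lambda_1|\geq\dots\geq|\lambda_d|$. Put $\rho=|\lambda_1|>0$ and let $\nu(E)$ be the number of indices $j$ with $|\lambda_j(E)|=\rho(E)$.

Two standard facts will be used \cite[Section~II.1]{Kat}. The moduli $|\lambda_j|$ are continuous. Moreover, for $k=\nu(E_0)$, the Riesz projection onto $\lambda_1,\dots,\lambda_k$ and all symmetric polynomials in $\lambda_1,\dots,\lambda_k$ are holomorphic near $E_0$, because a fixed circle separates these eigenvalues from the others. In particular,
$$
\Kk\;=\;\{E\in\CM\,:\,\nu(E)\geq 2\}\;=\;\{E\in\CM\,:\,|\lambda_1(E)|=|\lambda_2(E)|\}
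$$
is closed. On its complement, $\lambda_1$, its Riesz projection $\PP^E$ and $Q(E)=\Tr(\PP^E\MM^E)$ are holomorphic.

\begin{proposition}
\label{prop-Zeros}
If $\Ss=\Kk\cup\{E\notin\Kk:Q(E)=0\}$ has no interior point, then the zero sets of $f_n$ converge to $\Ss$.
\end{proposition}

\noindent {\bf Proof.} First let $E_0\notin\Kk$. Choose $s$ and a closed disc centered at $E_0$ on which $|\lambda_2|<s<|\lambda_1|$. Uniformly on this disc,
$$
f_n
\;=\;
\lambda_1^n\,Q\,+\,\oint_{|\lambda|=s}\frac{d\lambda}{2\pi\imath}\;\lambda^n\,\Tr\big((\lambda\,\one-\TT^E)^{-1}\MM^E\big)
\;=\;
\lambda_1^n\,Q\,+\,\Oo(s^n)
\;,
$$
so that $\lambda_1^{-n}f_n\to Q$ uniformly. If $Q(E_0)\neq0$, some neighborhood of $E_0$ is therefore free of zeros of $f_n$ for all large $n$. If $Q(E_0)=0$, then this zero is isolated because $\Ss$ has no interior point. By Hurwitz's theorem, each neighborhood of $E_0$ then contains a zero of $f_n$ for all large $n$. The convergence also shows
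\begin{equation}
\label{eq-Growth}
\lim_{n\to\infty}|f_n(E)|^{1/n}\;=\;\rho(E)\;,
\qquad E\notin\Ss\;.
\end{equation}

Now let $E_0\in\Kk$ and $k=\nu(E_0)\geq2$. Suppose that, for infinitely many $n$, the function $f_n$ has no zero in some fixed open disc $D$ centered at $E_0$. After shrinking $D$, the product $w=\lambda_1\cdots\lambda_k$ is holomorphic on $D$. For these $n$ write $f_n=g_n^n$ with $g_n$ holomorphic on $D$. As $|f_n|\leq d\,\|\MM^E\|\,\|\TT^E\|^n$, the $g_n$ are uniformly bounded. By Montel's theorem a subsequence converges to a holomorphic function $g$. By \eqref{eq-Growth} one has $|g|=\rho$ on the dense subset $D\setminus\Ss$, and by continuity on all of $D$. Thus $w/g^k$ is holomorphic on $D$, and
$$
\Big|\frac{w}{g^k}\Big|
\;=\;
\frac{|\lambda_1|\cdots|\lambda_k|}{\rho^k}
\;\leq\;1
\;,
$$
with equality at $E_0$. By the maximum principle, equality holds throughout $D$. This means $D\subset\Kk$, contrary to the hypothesis. Hence each neighborhood of $E_0$ contains a zero of $f_n$ for all large $n$.
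\hfill $\Box$

\vspace{.2cm}

The next criterion serves only to verify the hypothesis of Proposition~\ref{prop-Zeros}.

\begin{proposition}
\label{prop-Interior}
If $\Kk$ is bounded and $\nu(E)\leq 2$ for all but finitely many $E$, then $\Kk$ has no interior point.
\end{proposition}

\noindent {\bf Proof.} Suppose that the interior $U$ of $\Kk$ is not empty. Being bounded, it has infinitely many boundary points, and these lie in $\Kk$. So there is $E_0\in\partial U$ with $\nu(E_0)=2$. On a small open disc $D$ centered at $E_0$, the function
$$
\tau\;=\;\frac{\lambda_1^2+\lambda_2^2}{\lambda_1\lambda_2}\;=\;\frac{\lambda_1}{\lambda_2}+\frac{\lambda_2}{\lambda_1}
$$
is holomorphic, and $\tau(E)\in[-2,2]$ if and only if $E\in\Kk$. Thus $\tau$ is real on the non-empty open set $D\cap U$, and therefore constant on $D$. It follows that $D\subset\Kk$, so that $E_0\in U$. This contradicts $E_0\in\partial U$.
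\hfill $\Box$


\section{Exterior powers of the transfer matrices}
\label{sec-Exterior}

For $X\in\CM^{2L\times 2L}$, let
$$
\widehat{X}\;=\;\bigoplus_{k=0}^{L+r}X^{\wedge k}
\qquad\mbox{on}\qquad
\bigoplus_{k=0}^{L+r}\;{\textstyle\bigwedge^k}\,\CM^{2L}
\;,
$$
where $X^{\wedge k}(v_1\wedge\dots\wedge v_k)=Xv_1\wedge\dots\wedge Xv_k$ and $X^{\wedge 0}=1$. The matrix entries of $X^{\wedge k}$ are the $k\times k$ minors of $X$, and $\widehat{XY}=\widehat{X}\,\widehat{Y}$. Call $I\subset\{1,\dots,2L\}$ {\it admissible} if $|I|\leq L+r$. If $X$ has eigenvalues $x_1,\dots,x_{2L}$, then bringing $X$ into triangular form shows that the eigenvalues of $\widehat{X}$, with multiplicity, are the products $x_I=\prod_{j\in I}x_j$ for admissible $I$, where $x_\emptyset=1$.

The results of Section~\ref{sec-Traces} will be applied to
$$
\TT^E\;=\;\widehat{\Tt^E}\;,
\qquad
\MM^E\;=\;\widehat{-\Tbd}\;.
$$
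Both are polynomial in $E$, and $\TT^E$ is invertible. Three lemmas identify the zeros of $f_n$, the set $\Kk$ and the function $Q$ for this choice.

\begin{lemma}
\label{lem-Trace}
The spectrum of $H_N$ is the zero set of $f_{N-1}$.
\end{lemma}

\noindent {\bf Proof.} For $\phi=(\phi_1,\dots,\phi_N)$ with $\phi_n\in\CM^L$, set $v_0=v_N=\binom{B\phi_1}{\phi_N}$ and $v_n=\binom{T\phi_{n+1}}{\phi_n}$ for $0<n<N$. The block rows of $H_N\phi=E\phi$ are the upper halves of the equations
\begin{equation}
\label{eq-Transfer}
v_1\;=\;\Tbd\, v_0\;,
\qquad
v_n\;=\;\Tt^E v_{n-1}\;,\quad n=2,\dots,N\;,
\end{equation}
and the lower halves hold identically. Conversely, any solution of \eqref{eq-Transfer} with $v_N=v_0$ has this form: take $\phi_n$ to be the lower half of $v_n$ and use the lower halves of \eqref{eq-Transfer}. For a solution, $\phi=0$ is equivalent to $v_0=0$. Hence $E\in\spec(H_N)$ if and only if ${\det}_{2L}(\one+X)=0$, where $X=-(\Tt^E)^{N-1}\Tbd$.

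The two block columns of $\Tbd$ have ranks $L$ and $r$. So $\rk(X)\leq L+r$, and at most $L+r$ of the eigenvalues $x_j$ of $X$ are non-zero. Consequently $x_I=0$ unless $I$ is admissible, and
$$
{\det}_{2L}(\one+X)
\;=\;
\prod_{j=1}^{2L}(1+x_j)
\;=\;
\sum_{|I|\leq L+r}x_I
\;=\;
\Tr(\widehat{X})
\;=\;
f_{N-1}(E)
\;,
$$
which proves the claim.
\hfill $\Box$

\vspace{.2cm}

The eigenvalues of $\TT^E$ are the products $z_I=\prod_{j\in I}z_j$. Call an admissible set $I$ {\it dominant} if $|z_I|=\rho(E)$. There are then $\nu(E)$ dominant sets.

\begin{lemma}
\label{lem-Dominant}
The set $I^E_{>,r}$ is dominant, and $\Kk=\Sigma_r\cup\Lambda_r$. For $E\notin\Kk$, one has $|z_j|>|z_i|$ whenever $j\in I^E_{>,r}$ and $i\notin I^E_{>,r}$. If {\rm (i)} and {\rm (ii)} hold, then $\nu(E)\leq 2$ for all but finitely many $E$.
\end{lemma}

\noindent {\bf Proof.} Put $s=\max\{1,|z_{L-r+1}|\}$. Every admissible $I$ satisfies
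$$
|z_I|
\;=\;
s^{|I|}\prod_{j\in I}\frac{|z_j|}{s}
\;\leq\;
s^{L+r}\prod_{j=1}^{2L}\max\Big\{1,\frac{|z_j|}{s}\Big\}
\;.
$$
Equality holds if and only if $I$ contains every $j$ with $|z_j|>s$, contains no $j$ with $|z_j|<s$, and has $s^{|I|}=s^{L+r}$. The set $I^E_{>,r}$ has these three properties, so they characterize the dominant sets.

Suppose $s=1$. Then $I^E_{>,r}=\{j:|z_j|>1\}$ has fewer than $L+r$ elements, and the other dominant sets arise by adjoining indices with $|z_j|=1$. Since $|z_{L-r+1}|\leq1$, such an index exists if and only if $E\in\Sigma_r$, and $E\in\Lambda_r$ implies $E\in\Sigma_r$. If there is exactly one such index, then $\nu(E)=2$.

Suppose $s>1$. Then $E\notin\Sigma_r$ and $I^E_{>,r}=\{L-r+1,\dots,2L\}$, and the other dominant sets arise by exchanging indices with $|z_j|=s$. This is possible if and only if $r<L$ and $|z_{L-r}|=s$, that is, if and only if $E\in\Lambda_r$. If $L-r$ and $L-r+1$ are the only such indices, then $\nu(E)=2$.

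In both cases, when $E\notin\Kk$, the indices in $I^E_{>,r}$ have $|z_j|\geq s$ and all others have $|z_i|<s$.
\hfill $\Box$

\begin{lemma}
\label{lem-Coefficient}
For $E\notin\Kk$, one has $Q(E)=q(E)$.
\end{lemma}

\noindent {\bf Proof.} Let $p=|I^E_{>,r}|$. Choose a basis $e_1,\dots,e_{2L}$ of $\CM^{2L}$ in which $\Rr^E=\diag(\one_p,0)$, and let $M_{11}$ and $M_{12}$ be the two upper blocks of $\Tbd$ in this grading. Since $\Tt^E$ is block diagonal, $\TT^E$ leaves invariant both the line through $e_1\wedge\dots\wedge e_p$ and the span of all other wedge products of basis vectors. On the line it acts as $z_{I^E_{>,r}}$, which by Lemma~\ref{lem-Dominant} is the simple eigenvalue $\lambda_1$. Hence $\PP^E$ is the projection onto the line along that span, and $Q(E)$ is the corresponding diagonal entry of $\MM^E$. This entry is a principal minor of $-\Tbd$, namely
$$
Q(E)
\;=\;
{\det}_p(-M_{11})
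\;=\;
{\det}_{2L}\begin{pmatrix} M_{11} & M_{12}\\ 0 & -\one_{2L-p}\end{pmatrix}
\;=\;
q(E)
\;.
$$
For $p=0$, the empty wedge product and the empty determinant are both read as $1$.
\hfill $\Box$


\section{Proof of Theorem~\ref{theo-Main}}
\label{sec-Proof}

\noindent {\bf Proof of Theorem~\ref{theo-Main}.} By Lemmas~\ref{lem-Dominant} and \ref{lem-Coefficient}, the set $\Ss$ of Proposition~\ref{prop-Zeros} equals $\Lambda_r\cup\Sigma_r\cup\Gamma_r$. If it has no interior point, then \eqref{eq-Main} follows from that proposition and Lemma~\ref{lem-Trace}. It remains to check that (i), (ii) and (iii) exclude interior points. As $E\to\infty$,
$$
\frac{1}{E}\,\Tt^E\;\to\;\begin{pmatrix}T^{-1}&0\\0&0\end{pmatrix}
\;,
\qquad
\frac{1}{E}\,(\Tt^E)^{-1}
\;=\;
\frac{1}{E}\begin{pmatrix}0&T\\-R^{-1}&R^{-1}(E\,\one-V)\end{pmatrix}
\;\to\;
\begin{pmatrix}0&0\\0&R^{-1}\end{pmatrix}
\;.
$$
Both limits have $L$ non-zero eigenvalues, so $|z_{L+1}|\to\infty$ and $|z_L|\to0$. Therefore $\Kk=\Sigma_r\cup\Lambda_r$ is bounded. By Lemma~\ref{lem-Dominant} and Proposition~\ref{prop-Interior}, it has no interior point. If $\Ss$ contained an open disc $D$, then $D\setminus\Kk$ would be a non-empty open subset of $\Gamma_r$, which (iii) rules out.
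\hfill $\Box$

\begin{thebibliography}{99}

\bibitem{BKW} S.~Beraha, J.~Kahane, N.~J.~Weiss, {\sl Limits of zeroes of recursively defined polynomials}, Proc. Nat. Acad. Sci. USA {\bf 72}, 4209 (1975).

\bibitem{BL} P.~Bougerol, J.~Lacroix, {\sl Products of Random Matrices with Applications to Schr\"odinger Operators}, (Birkh\"auser, Boston, 1985).

\bibitem{Del} S.~Delvaux, {\sl Equilibrium problem for the eigenvalues of banded block Toeplitz matrices}, {\tt arXiv:1101.2644}.

\bibitem{Kat} T.~Kato, {\sl Perturbation Theory for Linear Operators}, 2nd edition, (Springer, Berlin, 1976).

\bibitem{KS1} L.~Koekenbier, H.~Schulz-Baldes, {\sl Transfer matrix analysis of non-hermitian Hamiltonians: asymptotic spectra and topological eigenvalues}, {\tt arXiv:2403.18942}.

\bibitem{KS2} L.~Koekenbier, H.~Schulz-Baldes, {\sl Local perturbations of block Toeplitz matrices}, {\tt arXiv:2506.12757}.

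\bibitem{KS3} L.~Koekenbier, H.~Schulz-Baldes, {\sl Asymptotic spectra of singular block Toeplitz matrices}, {\tt arXiv:2612.01216}.

\bibitem{SS} P.~Schmidt, F.~Spitzer, {\sl The Toeplitz matrices of an arbitrary Laurent polynomial}, Math. Scand. {\bf 8}, 15--38 (1960).

\bibitem{Sok} A.~D.~Sokal, {\sl Chromatic roots are dense in the whole complex plane}, Combin. Probab. Comput. {\bf 13}, 221--261 (2004).

\bibitem{Ves} E.~Vesentini, {\sl Maximum theorems for spectra}, in {\sl Essays on Topology and Related Topics}, (Springer, Berlin, 1970).

\bibitem{Wid} H.~Widom, {\sl Asymptotic behavior of block Toeplitz matrices and determinants}, Adv. Math. {\bf 13}, 284--322 (1974).

\end{thebibliography}

\end{document}
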